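\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\cc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sym}{Sym}

\title{Orthogonality and completeness for colored stochastic\\
vertex models with U-turn boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the spectral theory of Zhong's colored stochastic vertex model with
U-turn boundary. We evaluate all of its partition functions, allowing
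inhomogeneous columns, and show that they form a biorthogonal basis of an
explicit space of rational functions, with factorized norms. For every spin,
including the finite spins, we prove an inversion formula and find exactly the
boundary parameters for which the Bethe vectors are complete. This yields
integral formulas for the model with an occupied bottom boundary, and for the
transition probabilities of the half-line multi-species ASEP with sign changes
at the wall.
\end{abstract}

\section{Introduction}

The Yang--Baxter equation turns the partition functions of many lattice models
into special functions with a rich algebraic structure \cite{Bax}. For
stochastic vertex models, one of the most useful parts of this structure is a
Plancherel theory. The partition functions are eigenfunctions of the transfer
matrix, and their orthogonality leads to integral formulas for transition
probabilities. For uncolored models on the line, see \cite{Bor,BCPS,BP}. The
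colored theory is due to Borodin and Wheeler \cite{BW}, whose partition
functions are the nonsymmetric spin Hall--Littlewood functions of type $A$.

Less is known in the presence of a reflecting boundary \cite{Skl}. When the
spin parameter is $s=0$, uncolored models give Hall--Littlewood polynomials of
type $BC$ \cite{WZ,DEZ}. The nonsymmetric versions of these polynomials and
their norms are studied in \cite{Ven}. At spin $1/2$, Tracy and Widom \cite{TW}
solved the single-species asymmetric simple exclusion process (ASEP) on the
closed half-line. The half-space six-vertex model and the single-species ASEP
with insertion of particles are treated in \cite{GGMW,GMRW,GGGMW}.

Zhong \cite{Z} introduced a model that has signed colors, arbitrary spin and a
two-parameter U-turn boundary. Its partition functions $f_\mu^\sigma$ are
indexed by a signed permutation $\sigma$ and a top boundary
$\mu\in\{\pm1,\dots,\pm L\}^n$. The main results of \cite{Z} are recursions in
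$\sigma$ and a product formula for $f_\mu^{\mathrm{id}}$ when
$\mu_1\le\dots\le\mu_n<0$. These formulas do not relate different $\mu$ to one
another. To our knowledge, no orthogonality or completeness theorem has been
proved for the model.

In this paper we prove such theorems. Theorem \ref{T:formula} evaluates
$f_\mu^\sigma$ for all $\mu$ and $\sigma$, with two free parameters in each
column. Theorem \ref{T:orth} shows that these functions form a biorthogonal
basis, and computes the norms. Its contour is the unit torus, which does not
reach the finite spins $s^2=q^{-N}$. Theorem \ref{T:inv} removes this
restriction: it gives an inversion formula for every spin, under a condition on
the boundary parameters that is necessary as well as sufficient. We deduce
formulas for the model with an occupied bottom boundary (Corollary
\ref{C:skew}) and for the half-line ASEP with signed colors (Theorem
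\ref{T:asep}). As in \cite{Z}, we only evaluate partition functions in which no
path leaves through the left side.

The proofs build on several earlier ideas. Using adjointness of Hecke operators
to reduce to a factorized function follows \cite{BW}. The residue computation
on the torus is close to one in \cite{Ven}, and the expansion over strings is
modeled on \cite{BCPS}. Circles of distinct radii appear in \cite{TW}, and
vanishing conditions are used to control contours for the single-species ASEP
in \cite{GGGMW}.

Section \ref{S:model} sets up the model and the Hecke operators. Section
\ref{S:eval} evaluates the partition functions, Section \ref{S:orth} proves
orthogonality and completeness, and Section \ref{S:asep} treats the transfer
matrix and the ASEP.

\section{The inhomogeneous model with U-turn boundary}\label{S:model}

Fix positive integers $n,L$ and nonzero complex parameters $q,a,b$ and
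$u_k,v_k$ $(1\le k\le L)$. We write
\[
\tau=-ab,\qquad S_k=\prod_{j=1}^k u_jv_j,\qquad
(z;q)_r=\prod_{j=0}^{r-1}(1-q^jz).
\]

\subsection{The model}

The colors are ordered by $1<\dots<n<0<\ov n<\dots<\ov1$, where $0$ means that
an edge is empty. Colors in $[n]=\{1,\dots,n\}$ are \emph{positive}, barred
colors are \emph{negative}, and $[\pm n]$ is the set of nonzero colors. We set
$\epsilon(c)=0$ for positive $c$ and $\epsilon(c)=1$ for negative $c$. The
\emph{label} of $i$ and of $\ov i$ is $|i|=|\ov i|=i$. The group $B_n$ consists
of the permutations of $[\pm n]$ that commute with the bar.

A \emph{double row} has a lower row of $\Gamma$ vertices, where paths move
right or up, and an upper row of $\Delta$ vertices, where they move left or up.
A cap on the right leads from the lower row to the upper one. Columns are
numbered $1,\dots,L$ from the right. A horizontal edge carries one color, and a
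vertical edge carries a vector $\bm I=(I_c)_{c\in[\pm n]}$ of occupation
numbers. Colors are conserved at $\Gamma$ and $\Delta$ vertices.

Consider a vertex in column $k$ with spectral parameter $x$, bottom edge
$\bm I$, incoming horizontal color $j$ and outgoing horizontal color $\ell$.
Put $(u,v)=(u_k,v_k)$ and $q^{I_0}:=(uv)^{-1}q^{-\sum_{c\ne0}I_c}$. Let
$I_{>\ell}$ and $I_{<\ell}$ be the sums of $I_c$ over the indicated colors,
\emph{including} $c=0$. The weights are
\begin{equation}\label{weights}
\Gamma:\ \frac{u\,q^{I_{>\ell}}}{1-ux}\times
\begin{cases}vq^{I_\ell}-x,&j=\ell,\\ x(q^{I_\ell}-1),&j<\ell,\\
v(q^{I_\ell}-1),&j>\ell,\end{cases}
\qquad\quad
\Delta:\ \frac{v\,q^{I_{<\ell}}}{1-vx}\times
\begin{cases}uq^{I_\ell}-x,&j=\ell,\\ u(q^{I_\ell}-1),&j<\ell,\\
x(q^{I_\ell}-1),&j>\ell.\end{cases}
\end{equation}
They are unchanged if we bar all colors and invert $q,u,v,x$. An empty cap has
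weight $1$. A cap changes $c\ne0$ into $\ov c$ with weight
$(\tau/q)^{\epsilon(c)}\kappa(x)$, where
\[
\kappa(x)=\frac{1-qx^2}{(1-ax)(1-bx)},
\]
and it preserves $c$ with one minus this weight.

The model of \cite{Z} is the \emph{homogeneous} case $u_k=v_k=s$. If
$\nu_0,t_0$ are the parameters called $\nu,t$ there, then
$a=\sqrt q/(\nu_0t_0)$ and $b=-\nu_0\sqrt q$. These are the reciprocals of the
$a,b$ in \cite[Section 3.2]{Z}.

Let $\U_{cd}(x)$ be the operator whose matrix element
$\langle\text{top}|\U_{cd}(x)|\text{bottom}\rangle$ is the partition function
of a double row in which $c$ enters and $d$ leaves on the left. For
$\mu\in\{\pm1,\dots,\pm L\}^n$, let $|\mu\rangle$ be the configuration that
has, for each $i$, one path in column $|\mu_i|$, of color $i$ if $\mu_i>0$ and
of color $\ov i$ if $\mu_i<0$. Put $n_k(\mu)=\#\{i:|\mu_i|=k\}$. For
$\sigma\in B_n$, the partition function is
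\[
f_\mu^\sigma(\bm x)=\langle\mu|\,\U_{\sigma(1)0}(x_1)\cdots
\U_{\sigma(n)0}(x_n)\,|\emptyset\rangle .
\]

\subsection{The Noumi operators}

Set $x_{\ov i}=x_i^{-1}$, and let $z\in B_n$ act on functions by
$x_i\mapsto x_{z(i)}$. The roots are $\alpha_{ij}=\alpha_{\ov j\,\ov i}$ for
distinct $i,j\in[\pm n]$. We have $z\alpha_{ij}=\alpha_{z(i)z(j)}$, and
$\alpha_{ij}$ is positive when $i<j$. The simple roots are
$\alpha_i=\alpha_{i,i+1}$ for $i<n$ and $\alpha_n=\alpha_{n\ov n}$, with
reflections $s_i$. In the Bruhat order, $\sigma s_i>\sigma$ if and only if
$\sigma\alpha_i>0$. The longest element $w_0:i\mapsto\ov i$ is central, and we
write $\ov\sigma=w_0\sigma$. Define
\[
\cc_{\alpha_{ij}}=\frac{1-qx_i/x_j}{1-x_i/x_j}\quad(j\ne\ov i),\qquad
\cc_{\alpha_{i\ov i}}=\frac{(1-ax_i)(1-bx_i)}{1-x_i^2},\qquad
T_i=\tau_i+\cc_{\alpha_i}(s_i-1),
\]
where $\tau_i=q$ for $i<n$ and $\tau_n=\tau$. These operators satisfy the braid
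relations of $B_n$ and $(T_i-\tau_i)(T_i+1)=0$; see \cite{Sahi}. In particular
$\tau_iT_i^{-1}=1+\cc_{\alpha_i}(s_i-1)$. For $\omega\in B_n$, let $T_\omega$
and $\tau_\omega$ be the products of the $T_i$ and of the $\tau_i$ along a
reduced word. Put $\Inv(z)=\{\alpha>0:z^{-1}\alpha<0\}$. The next lemma is
standard; compare \cite{GKV}.

\begin{lemma}\label{L:A}
We have $T_\omega=\sum_{z\le\omega}A_{\omega,z}\,z$, where $A_{\omega,z}$ is
$\prod_{\alpha\in\Inv(z)}\cc_\alpha$ times a polynomial in the functions
$\cc_\beta$. For $z=\omega$ this polynomial is $1$.
\end{lemma}

\begin{proof}
Use induction on the length of $\omega$ and
$zT_i=(\tau_i-\cc_{z\alpha_i})z+\cc_{z\alpha_i}zs_i$. We have
$\Inv(zs_i)\subseteq\Inv(z)\cup\{z\alpha_i\}$, with equality when $zs_i>z$.
\end{proof}

\subsection{The exchange relation}

For any colors $c,d$, define
\begin{align*}
\V_{cd}(x_1,x_2)&=q^{-\epsilon(c)}\frac{1-qx_1x_2}{1-x_1x_2}\,
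\U_{c0}(x_1)\U_{d0}(x_2)\qquad(c\ne0),\\
\V_{0d}(x_1,x_2)&=\U_{00}(x_1)\U_{d0}(x_2)
+\sum_{e\ne0}\frac{(1-q)(qx_1x_2)^{\epsilon(e)}}{q(x_1x_2-1)}\,
\U_{e0}(x_1)\U_{de}(x_2).
\end{align*}
The following is the operator form of \cite[Theorem 3.2]{Z}.

\begin{proposition}\label{P:ex}
The operator $\V_{cc}$ is symmetric in $x_1,x_2$, and
$q\V_{dc}=\big(q+\frac{x_2-qx_1}{x_2-x_1}(s_1-1)\big)\V_{cd}$ for $c<d$, where
$s_1$ interchanges $x_1$ and $x_2$.
\end{proposition}

\begin{proof}
By \cite[Propositions 2.1 and 2.2]{Z}, the $R$ vertices of types
$\Gamma$--$\Gamma$, $\Delta$--$\Gamma$ and $\Delta$--$\Delta$ defined there
satisfy the Yang--Baxter equation with a column of any spin, and the reflection
equation with two caps. Our column $k$ has spin $\sqrt{u_kv_k}$. Its $\Gamma$
spectral parameters are multiplied by $u_k/\sqrt{u_kv_k}$ and its $\Delta$
spectral parameters are divided by the same number. The three $R$ vertices
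depend only on $x_1/x_2$, $x_1x_2$ and $x_1/x_2$ respectively, so the same
equations hold in our model.

The operator $\V_{cd}$ describes two double rows with a $\Delta$--$\Gamma$
vertex attached to the two middle rows, with incoming colors $c,d$ and outgoing
colors $0,0$. Attach to $\V_{cd}(x_2,x_1)$ a $\Delta$--$\Delta$ vertex, which is
necessarily empty and has weight $1$. As in \cite{Z}, move both $R$ vertices to
the caps, apply the reflection equation, and move the resulting
$\Delta$--$\Gamma$ and $\Gamma$--$\Gamma$ vertices back. For $c=d$ the last
vertex has weight $1$. For $c<d$ its two states give
\[
\V_{cd}(x_2,x_1)=\frac{(1-q)x_2}{x_2-qx_1}\V_{cd}(x_1,x_2)
+\frac{q(x_2-x_1)}{x_2-qx_1}\V_{dc}(x_1,x_2).\qedhere
\]
\end{proof}

\section{Evaluation of the partition function for general boundary conditions}
\label{S:eval}

For $\sigma\in B_n$, put $\epsilon_i=\epsilon(\sigma(i))$ and
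$\chi_{ij}=\one_{|\sigma(i)|>|\sigma(j)|}$. We normalize the partition function
by
\[
F_\mu^\sigma=\frac{C_\sigma\, f_\mu^\sigma}{\prod_iP(x_i)\kappa(x_i)},\qquad
C_\sigma=\Big(-\frac q{S_L}\Big)^{\sum_i\epsilon_i}
q^{\sum_{i<j}|\epsilon_i-\chi_{ij}|},\qquad
P(x)=\prod_{k=1}^L\frac{v_k-x}{v_k(1-u_kx)}.
\]
For $m\ge1$, let
\[
\psi_m(x)=\frac1{1-v_mx}\prod_{k<m}\frac{v_k(u_k-x)}{1-v_kx},\qquad
\psi_{-m}(x)=\frac{x}{u_mS_{m-1}}\,\psi_m(x).
\]
Given $\mu$, take the color $i$ if $\mu_i<0$ and the color $\ov i$ if
$\mu_i>0$. List these $n$ colors by decreasing $|\mu_i|$, breaking ties by
increasing color. The list $(w(1),\dots,w(n))$ defines $w=w_\mu\in B_n$. Put
$m_i=\mu_{|w(i)|}$ and $\lambda_i=|m_i|$, so that
$\lambda_1\ge\dots\ge\lambda_n$. Finally, put
\[
\Psi_\mu=\prod_{i=1}^n\psi_{m_i}(x_i),\qquad
\theta(\mu)=\#\{i<j:\mu_i=\mu_j\},\qquad
\gamma_\mu=q^{-\theta(\mu)}\prod_k(u_kv_k;q)_{n_k(\mu)}
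\prod_{i:\,m_i>0}(-\tau q^{n-i}).
\]

\begin{theorem}\label{T:formula}
For all $\sigma$ and $\mu$, with $w=w_\mu$,
\begin{equation}\label{formula}
F_\mu^\sigma=\gamma_\mu\,T_{\sigma^{-1}}\,(T_{w^{-1}})^{-1}\,\Psi_\mu .
\end{equation}
In particular, $F_\mu^\sigma$ does not depend on $L\ge\lambda_1$.
\end{theorem}

The homogeneous case with $\sigma=w=\mathrm{id}$ is \cite[Theorem 3.1]{Z}. As
$u_k,v_k\to0$, a scalar multiple of $\Psi_\mu$ tends to the dominant monomial
$\prod_ix_i^{\lambda_i-\epsilon(w(i))}$. So \eqref{formula} deforms the Hecke
algebra construction of nonsymmetric Hall--Littlewood polynomials of type $BC$;
compare \cite{Ven}.

We also identify the space in which these functions lie. Let
\[
D(x)=\prod_{k=1}^L(1-v_kx)(1-v_k/x),\qquad \wh f=f\prod_{i=1}^nD(x_i).
\]
The map $f\mapsto\wh f$ commutes with every $T_i$. Let $\W^\sigma$ be the space
of all $f$ such that $\wh f$ is a Laurent polynomial whose exponents of $x_i$
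lie in $[1-L-\epsilon(\sigma(i)),\,L-\epsilon(\sigma(i))]$ for each $i$. Its
dimension is $(2L)^n$.

\begin{proposition}\label{P:deg}
We have $F_\mu^\sigma\in\W^\sigma$ for all $\sigma$ and $\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:formula}]
It is enough to prove
\begin{equation}\label{rec}
F_\mu^{\sigma s_i}=T_iF_\mu^\sigma\quad\text{whenever }\sigma s_i>\sigma,
\qquad\text{and}\qquad F_\mu^w=\gamma_\mu\Psi_\mu .
\end{equation}

\emph{The recursion for $i<n$.} If $\sigma(i)<\sigma(i+1)$, then
$C_{\sigma s_i}/C_\sigma=q^{1+\epsilon_i-\epsilon_{i+1}}$. The recursion is
therefore Proposition \ref{P:ex}, applied to double rows $i$ and $i+1$.

\emph{The recursion for $i=n$.} We compute the bottom double row. Put
$p_k=v_k(u_k-x)/(1-v_kx)$, $p_k'=p_k(1/x)$ and
$\varphi_{\pm m}=(1-u_mv_m)\psi_{\pm m}$. Then
$\varphi_m=p_1\cdots p_{m-1}(1-p_m)$ and $P=1/(p_1'\cdots p_L')$. A single
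positive path crosses a $\Delta$ vertex horizontally with weight $p_k$, and a
$\Gamma$ vertex with weight $1/p_k'$. It turns upward with the complementary
weights.

Suppose first that the cap always preserves the color, with weight $1$. A
positive path ending in column $m$ either passes the cap, or leaves the
$\Gamma$ row in a column $k<m$, or leaves it in column $m$. Using
$(p_k'-1)\frac{(q-1)v_kx}{1-v_kx}=\frac{(1-q)x^2}{1-x^2}(p_k-p_k')$, we find
that its total weight, divided by $P$, is
\[
\varphi_m(x)+\frac{(1-q)x^2}{1-x^2}\sum_{k<m}p_1'\cdots p_{k-1}'(p_k-p_k')
p_{k+1}\cdots p_{m-1}(1-p_m)-\frac{1-qv_mx}{1-v_mx}\,\varphi_m(1/x).
\]
The sum telescopes. Since $1-p_m=(1-p_m')\frac{x-v_m}{x(1-v_mx)}$, the total
weight is
\[
P\,\frac{1-qx^2}{1-x^2}\big(\varphi_m(x)-\varphi_m(1/x)\big).
\]
By the inversion symmetry of \eqref{weights}, the total weight for a negative
path is $S_LP\frac{1-qx^2}{q(1-x^2)}(\varphi_{-m}(x)-\varphi_{-m}(1/x))$.

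Now restore the cap weights, and let $T$ be the operator $T_n$ in the variable
$x$. For $c\in[n]$, the weights of the bottom double row, divided by $P\kappa$,
are
\[
\begin{array}{c|cc}
&\ov c\text{ ends in column }m& c\text{ ends in column }m\\ \hline
c\text{ enters}&\varphi_{-m}&-\tau T^{-1}\varphi_m\\
\ov c\text{ enters}&-(S_L/q)\,T\varphi_{-m}&(\tau S_L/q)\,\varphi_m
\end{array}
\]
The second line is obtained by applying $-(S_L/q)T$ to the first. Since
$C_{\sigma s_n}/C_\sigma=-q/S_L$ when $\sigma(n)$ is positive, the recursion
follows.

\emph{The case $\sigma=w$.} As observed in \cite[Section 3.1]{Z}, there is only
one state. Indeed, every path must change sign, a cap carries at most one path,
and the path entering double row $i$ can reach only the caps $1,\dots,i$. So
this path fills the $i$th $\Gamma$ row and changes sign at the $i$th cap. After
that it cannot move right. By induction on $i$, it must reach column
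$\lambda_i$ within its own $\Delta$ row, because the higher $\Delta$ rows are
occupied up to that column.

On its own, path $i$ would have weight
$(\tau S_L/q)^{\epsilon_i}(P\kappa\varphi_{m_i})(x_i)$. The lower paths change
this in two ways. First, if it turns upward in a column $k$ that already
carries $r$ paths, the factor $1-u_kv_k$ becomes $1-q^ru_kv_k$. Second, each
path $j>i$, which now has color $d=\ov{w(j)}$, contributes a power of $q$. By
\eqref{weights}, the exponent is
\[
\big(\one_{d>w(i)}-1+\epsilon_i\big)+
\begin{cases}\one_{d<\ov{w(i)}}-1+\epsilon_i,&\lambda_j<\lambda_i,\\
\epsilon_j-1,&\lambda_j=\lambda_i,\end{cases}
\]
where the two terms come from the $\Gamma$ row and the $\Delta$ row. Recall
that $w(i)<w(j)$ if $\lambda_i=\lambda_j$. If $m_i\ne m_j$, the exponent equals
$(2\epsilon_i-1)\chi_{ij}$. If $m_i=m_j$, it equals $\epsilon_i-1$, and then
$\chi_{ij}=\epsilon_i$. Adding the exponent $|\epsilon_i-\chi_{ij}|$ from $C_w$
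gives $\epsilon_i-\one_{m_i=m_j}$ in all cases. The product of all factors is
$\gamma_\mu\Psi_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:deg}]
We have $\Psi_\mu\in\W^w$ by inspection. Since $T_i$ is injective and all the
spaces have the same dimension, it suffices to show that
$T_i\W^\sigma\subseteq\W^{\sigma s_i}$ when $\sigma s_i>\sigma$.

For $i<n$, the operators $T_i^{\pm1}$ preserve the condition that the exponents
of both $x_i$ and $x_{i+1}$ lie in a given interval. This settles the case
$\epsilon_i=\epsilon_{i+1}$. The remaining case
$(\epsilon_i,\epsilon_{i+1})=(0,1)$ follows from the operator identity
$T_ix_i=qx_{i+1}T_i^{-1}$. Finally, $T_n$ preserves the span of
$x_n^{-p},\dots,x_n^p$ for every $p$, and the coefficient of $x_n^L$ in
$T_nx_n^L$ is $\tau+ab=0$.
\end{proof}

\section{Orthogonality and completeness}\label{S:orth}

\subsection{The orthogonality and inversion formulas}

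A star denotes the interchange $u_k\leftrightarrow v_k$ in all columns. Let
\[
\Omega=\prod_{\alpha>0}\cc_\alpha^{-1}
=\prod_{i=1}^n\frac{1-x_i^2}{(1-ax_i)(1-bx_i)}
\prod_{1\le i<j\le n}\frac{(1-x_i/x_j)(1-x_ix_j)}{(1-qx_i/x_j)(1-qx_ix_j)},
\]
and define
\begin{gather*}
h_\mu=q^{\iota(\mu)}\prod_k(u_kv_k;q)_{n_k(\mu)}
\prod_{i:\,\mu_i>0}\tau S_{\mu_i-1}\prod_{i:\,\mu_i<0}S_{|\mu_i|}^{-1},\\
\iota(\mu)=\#\{i<j:\mu_j>|\mu_i|\}-\#\{i<j:\mu_j\le-|\mu_i|\}.
\end{gather*}

\begin{theorem}\label{T:orth}
Suppose that $|q|,|a|,|b|,|u_k|,|v_k|<1$. For all $\sigma,\mu,\nu$,
\[
\big\langle F_\mu^\sigma,(F_\nu^{\ov\sigma})^*\big\rangle=\delta_{\mu\nu}h_\mu,
\qquad\text{where}\quad
\langle f,g\rangle=\oint_{|x_1|=\dots=|x_n|=1}f\,g\,\Omega\,
\prod_{i=1}^n\frac{dx_i}{2\pi\ii x_i}.
\]
The functions $F_\mu^\sigma$ form a basis of $\W^\sigma$, and
$f=\sum_\mu h_\mu^{-1}\langle f,(F_\mu^{\ov\sigma})^*\rangle F_\mu^\sigma$ for
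every $f\in\W^\sigma$.
\end{theorem}

Next we consider the homogeneous model, with no bound on the size of the
parameters. Assume that $q$ is not a root of unity and that $s^2\ne1$. (For
$s^2=1$ all the $F_\mu^\sigma$ vanish.) Let $N$ be the positive integer with
$s^2=q^{-N}$, or $N=\infty$ if there is none. We call
$\mu\in(\mathbb Z\setminus\{0\})^n$ \emph{admissible} if $n_k(\mu)\le N$ for
all $k$. Then $\gamma_\mu h_\mu\ne0$. For all other $\mu$ we have
$F_\mu^\sigma=0$.

For a composition $\bm r=(r_1,\dots,r_l)$ of $n$, put
$\bm y\circ\bm r=(y_1,qy_1,\dots,q^{r_1-1}y_1,\dots,y_l,\dots,q^{r_l-1}y_l)$ and
\begin{align*}
M_{\bm r}(\bm y)={}&\frac{(q-1)^n}{q^{n(n-1)/2}}
\prod_{i=1}^l\frac{(y_i^2;q)_{r_i}}{(q^{r_i}-1)(ay_i;q)_{r_i}(by_i;q)_{r_i}}\\
&\times\prod_{i<j}\frac{(y_i-y_j)(q^{r_i}y_i-q^{r_j}y_j)}
{(y_i-q^{r_j}y_j)(q^{r_i}y_i-y_j)}\,
\frac{(y_iy_j;q)_{r_i}(y_iy_j;q)_{r_j}}{(y_iy_j;q)_{r_i+r_j}} .
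\end{align*}
Let $\mathcal C_j$ be the positively oriented contour $|\log(y/s)|=j\delta$,
with $\delta>0$ sufficiently small. Define
\begin{gather*}
\Sym f=\sum_{z\in\mathfrak S_n}z\Big(f\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}\Big),\\
\I(f)=\sum_{l\ge1}\frac1{l!}\sum_{\substack{r_1+\dots+r_l=n\\1\le r_j\le N}}
\oint_{\mathcal C_1}\!\cdots\oint_{\mathcal C_l}M_{\bm r}(\bm y)\,
(\Sym f)(\bm y\circ\bm r)\prod_{j=1}^l\frac{dy_j}{2\pi\ii y_j},\qquad
\I_\nu(f)=\frac{\gamma_\nu}{h_\nu}\,\I(f\Psi_\nu).
\end{gather*}

\begin{theorem}\label{T:inv}
In the homogeneous model, consider the condition
\begin{equation}\label{cond}
aq^js\ne1\quad\text{and}\quad bq^js\ne1\qquad\text{for }0\le j<\min(n,N).
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{cond} holds, then
$\I_\nu(F_\mu^{\ov{w_\nu}})=\delta_{\mu\nu}$ for all admissible $\mu,\nu$. When
$N=1$, this remains true if $\I(f)$ is replaced by
$\oint_{\mathcal C_1}\cdots\oint_{\mathcal C_n}f\,\Omega\prod_i\frac{dx_i}{2\pi\ii x_i}$.
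\item[(b)] For any fixed $\sigma$, the functions $F_\mu^\sigma$ with $\mu$
admissible are linearly independent if and only if \eqref{cond} holds.
\end{itemize}
\end{theorem}

Part (b) is the completeness statement. It says that \eqref{cond} holds exactly
when, for every $L$, the Bethe vectors $\sum_\mu F_\mu^\sigma(\bm x)|\mu\rangle$
span the space of admissible configurations as $\bm x$ varies.

Now let $m$ of the $n$ paths enter from the bottom, at most $N$ in each column,
and let the others enter from the left through $n-m$ double rows. The labels of
the $n$ paths are distinct. Let $\sigma(1),\dots,\sigma(n-m)$ be the colors on
the left. Let $\sigma(n-m+1),\dots,\sigma(n)$ be the colors at the bottom,
listed by decreasing column, with ties broken by decreasing color. Let
$\nu\in\{\pm1,\dots,\pm L\}^m$ be the bottom configuration after its labels are
renumbered $1,\dots,m$ in increasing order.

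\begin{corollary}\label{C:skew}
Assume \eqref{cond} with $m$ in place of $n$. The partition function of this
homogeneous lattice with top boundary $\mu$ is
\[
\frac{C_{\ov{w_\nu}}}{C_\sigma}\prod_{i=1}^{n-m}P(x_i)\kappa(x_i)\cdot
\I_\nu\big(F_\mu^\sigma(x_1,\dots,x_{n-m},\,\cdot\,)\big),
\]
where $\I_\nu$ acts on the last $m$ variables.
\end{corollary}

\subsection{A vanishing lemma}

A point $\bm x\in(\mathbb C^*)^n$ is \emph{regular} if the $2n$ numbers $x_j$,
$j\in[\pm n]$, are distinct. All $\cc_\alpha$ are finite at such a point. A
\emph{string of length $r$ from $v$} is a sequence $j_1<\dots<j_r$ in $[\pm n]$,
with distinct labels, such that $x_{j_l}=q^{l-1}v$ for all $l$.

\begin{lemma}\label{L:string}
\begin{itemize}
\item[(a)] Let $\bm x$ be a regular point with a string $j_1<\dots<j_r$ from
$v_k$. If $A_{\omega,z}(\bm x)\,(z\wh\Psi_\mu)(\bm x)\ne0$, then
$z^{-1}(j_l)=\ov{i_l}$, where $n\ge i_1>\dots>i_r\ge1$ and
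$k\le\lambda_{i_1}\le\dots\le\lambda_{i_r}$.
\item[(b)] If $u_kv_k=q^{-N}$ and $n_k(\mu)\le N$, then $\wh F_\mu^\sigma$
vanishes at every point that has a string of length $N+1$ from $v_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $z\wh\Psi_\mu=\prod_i(D\psi_{m_i})(x_{z(i)})$. The Laurent
polynomial $D\psi_{m_i}$ vanishes at $v_k$, and it vanishes at $1/v_k$ if
$k>\lambda_i$. Hence $z^{-1}(j_1)=\ov{i_1}$ with $i_1\in[n]$ and
$\lambda_{i_1}\ge k$. For the positive root $\alpha=\alpha_{j_lj_{l+1}}$ we
have $\cc_\alpha(\bm x)=0$. By Lemma \ref{L:A}, $\alpha\notin\Inv(z)$, that is,
$z^{-1}(j_l)<z^{-1}(j_{l+1})$. This proves (a).

(b) The claim is an identity of Laurent polynomials in the free parameters and
coordinates, so we may assume that the point is regular. Expand
\eqref{formula} using Lemma \ref{L:A}, and apply (a) to a nonzero term. At most
$N$ parts of $\lambda$ equal $k$, so $\lambda_i>k$ for $i=i_{N+1}$. But
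$x_{z(i)}=1/(q^Nv_k)=u_k$, and $D\psi_{m_i}$ vanishes at $u_k$. So there is no
nonzero term.
\end{proof}

\subsection{Proofs of the orthogonality and inversion formulas}

\begin{proof}[Proof of Theorem \ref{T:orth}]
The last assertion follows from the first, because $h_\mu\ne0$,
$F_\mu^\sigma\in\W^\sigma$ and $\dim\W^\sigma=(2L)^n$. To prove the first, we
may assume by continuity that the parameters are generic. Let $w,m,\lambda$ be
the data attached to $\mu$, and $w',m',\lambda'$ those attached to $\nu$.

\emph{Step 1: symmetry.} The function $\cc_{\alpha_i}\Omega$ is invariant under
$s_i$, so $\langle T_if,g\rangle=\langle f,T_ig\rangle$. If $\sigma s_i>\sigma$,
then $\ov\sigma s_i<\ov\sigma$. By \eqref{rec}, the number
$G_{\mu\nu}=\langle F_\mu^\sigma,(F_\nu^{\ov\sigma})^*\rangle$ is therefore
independent of $\sigma$. It follows that
\begin{equation}\label{sym}
G_{\mu\nu}=G_{\nu\mu}^*,\qquad
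G_{\mu\nu}=\gamma_\nu\langle F_\mu^{\ov{w'}},\Psi_\nu^*\rangle .
\end{equation}

\emph{Step 2: residues.} For a word $\bm k\in[L]^n$, let $\bm p_{\bm k}$ be the
regular point whose $i$th coordinate is $q^{\#\{j<i:\,k_j=k_i\}}v_{k_i}$. The
positions of each letter $k$ form a string from $v_k$. Exactly $n$ denominator
factors of $\Omega/\prod_iD(x_i)$ vanish at $\bm p_{\bm k}$, each of the form
$1-v_k/x_i$ or $1-qx_j/x_i$. Let $R_{\bm k}$ be the value of this function at
$\bm p_{\bm k}$ after those factors are deleted. We claim that
\begin{equation}\label{res}
G_{\mu\nu}=\gamma_\nu\sum_{\bm k:\ k_i\ge\lambda_i'\text{ for all }i}
R_{\bm k}\,\wh F_\mu^{\ov{w'}}(\bm p_{\bm k})\,\Psi_\nu^*(\bm p_{\bm k}).
\end{equation}

Integrate over $x_1,x_2,\dots$ in this order. There is no pole at $x_i=0$.
Indeed, by Proposition \ref{P:deg}, $F_\mu^{\ov{w'}}$ is regular there and
vanishes there if $m_i'>0$, while $\Psi_\nu^*$ vanishes there if $m_i'<0$.
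Suppose that $x_1,\dots,x_{i-1}$ have been set equal to strings from the $v_k$,
of lengths $r_k\ge0$. The only factors with poles in $0<|x_i|\le1$ are
\begin{equation}\label{tel}
\prod_k\frac1{1-v_k/x_i}\prod_{j<i}\frac{1-x_j/x_i}{1-qx_j/x_i}
=\prod_k\frac1{1-q^{r_k}v_k/x_i}.
\end{equation}
So each residue extends one string, and we obtain the sum in \eqref{res} over
all words $\bm k$. If $k_i<\lambda_i'$ for some $i$, let $j\le i$ be the first
position of the letter $k_i$. Then $k_i<\lambda_j'$, so
$\psi_{m_j'}^*(v_{k_i})=0$ and the term vanishes. This proves \eqref{res}.

\emph{Step 3: triangularity.} Suppose that $G_{\mu\nu}\ne0$ or $\mu=\nu$. We
have $F_\mu^{\ov{w'}}=\gamma_\mu H\Psi_\mu$, where
$H=T_{w_0w'^{-1}}(T_{w^{-1}})^{-1}$. Expand $H$ in \eqref{res} by Lemma
\ref{L:A}. By Lemma \ref{L:string}(a), a pair $(\bm k,z)$ contributes only if
$z^{-1}(i)=\ov{\pi(i)}$ for some $\pi\in\mathfrak S_n$ that decreases along
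each string and satisfies
\[
\lambda_i'\le k_i\le\lambda_{\pi(i)}\qquad(1\le i\le n).
\]
Hence $\sum\lambda_i'\le\sum\lambda_i$, and \eqref{sym} gives the reverse
inequality. So $\lambda'=\bm k=\lambda$, and $\pi$ is the longest element
$w_\lambda$ of the stabilizer $W_\lambda\subseteq\mathfrak S_n$ of $\lambda$.
Thus only $z_0=w_0w_\lambda$ contributes.

For a reduced word $w=s_{i_1}\cdots s_{i_l}$, we have
$(T_{w^{-1}})^{-1}=T_{i_1}^{-1}\cdots T_{i_l}^{-1}$. Hence $H$ is a linear
combination of the $T_{w_0w'^{-1}\omega}$ with $\omega\le w$. Such a term
involves $z_0$ only if $z_0\le w_0w'^{-1}\omega$. Since $w_0$ reverses the
Bruhat order, this means $\omega\in w'W_\lambda$. By our rule for ties, $w'$ is
the minimal element of $w'W_\lambda$. Therefore $w'\le\omega\le w$. By
\eqref{sym} also $w\le w'$. So $\omega=w=w'$, and $\mu=\nu$.

\emph{Step 4: the norm.} Let $\mu=\nu$ and $\bm p=\bm p_\lambda$. By Step 3,
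only the term $T_{w_0}$ of $H$ contributes. Its coefficient is $\tau_w^{-1}$,
since the lengths of $w_0w^{-1}$ and $w$ add up to that of $w_0$. Write
$T_{w_0}=T_{w_\lambda}T_{z_0}$. For $s_i\in W_\lambda$ we have
$\cc_{\alpha_i}(\bm p)=0$, so $(T_ig)(\bm p)=qg(\bm p)$ for every Laurent
polynomial $g$. Hence
\[
G_{\mu\mu}=\gamma_\mu^2\,\tau_w^{-1}\,q^{\sum_k\binom{n_k(\mu)}2}\,X,\qquad
X=R_\lambda\,A_{z_0,z_0}(\bm p)\,(z_0\wh\Psi_\mu)(\bm p)\,\Psi_\mu^*(\bm p).
\]
The factor $A_{z_0,z_0}$ cancels all factors of $\Omega$ except
$\frac{1-x_i/x_j}{1-qx_i/x_j}$ for $i<j$ with $\lambda_i=\lambda_j$. So $X$ is a
product over the blocks of equal parts of $\lambda$.

Consider the block of parts equal to $k$, with variables $y_j=q^{j-1}v_k$ for
$1\le j\le r$. Its first $r_-$ entries $m_i$ equal $-k$, and its last $r_+$
entries equal $k$. We have
\[
\psi_k(1/y)\,\psi_k^*(y)=\frac{S_{k-1}}{(1-v_k/y)(1-u_ky)}.
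\]
By \eqref{tel} and the definition of $\psi_{-k}$, the block contributes
\[
\frac{S_{k-1}^r}{(u_kv_k;q)_r}\prod_{j=1}^{r_-}
\frac{y_j/y_{r+1-j}}{u_kv_kS_{k-1}^2}
=\frac{S_{k-1}^{r_+}\,S_k^{-r_-}\,q^{-r_-r_+}}{(u_kv_k;q)_r}.
\]
The sum of $\binom r2-r_-r_+$ over all blocks is $\theta(\mu)$. Let
$\epsilon_i,\chi_{ij}$ refer to $w$. Counting the positive roots that $w$ makes
negative gives
\[
\tau_w=\tau^{\sum_i\epsilon_i}\,
q^{\sum_{i<j}(2\epsilon_i(1-\chi_{ij})+\chi_{ij})}.
\]
Collecting the factors, we obtain the formula for $h_\mu$ with the exponent
$-\theta(\mu)+\sum_{i<j}(2\epsilon_i-1)\chi_{ij}$ in place of $\iota(\mu)$. A
pair of labels $c<d$ contributes $\operatorname{sgn}\mu_d$ to the last sum if
$d$ precedes $c$ in $w$, and contributes $0$ otherwise. The first case occurs
exactly when $|\mu_d|>|\mu_c|$ or $|\mu_d|=\mu_c$. Subtracting
$\one_{\mu_c=\mu_d}$ leaves $\one_{\mu_d>|\mu_c|}-\one_{\mu_d\le-|\mu_c|}$. So
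the exponent is $\iota(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inv}]
(a) Choose $L\ge\max(\lambda_1,\lambda_1')$. Take generic $v_k$ inside
$\mathcal C_1$, put $u_k=s^2/v_k$, and write $F=F_\mu^{\ov{w'}}$. We show that
\begin{equation}\label{goal}
\gamma_\nu\,\I(F\Psi_\nu^*)=\delta_{\mu\nu}h_\nu .
\end{equation}
The radii of the contours are distinct, so $y_iy_j\ne s^2$ on them for
$i\ne j$. The integrands thus remain continuous on the contours as $v_k\to s$,
and (a) follows from \eqref{goal}.

By Theorem \ref{T:orth}, the right side of \eqref{res} equals
$\delta_{\mu\nu}h_\nu$ as a rational function of the parameters. Each of its
terms is finite at our parameters. For $R_{\bm k}$, this holds because the $v_k$
are generic and $q$ is not a root of unity. A denominator of
$\Psi_\nu^*(\bm p_{\bm k})$ can vanish only if, for some $i$, we have
$k_i=\lambda_i'$ and $N$ earlier positions $j$ carry the same letter. For those
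positions $k_i\ge\lambda_j'\ge\lambda_i'$, so $n_{k_i}(\nu)>N$, which is
excluded. By Lemma \ref{L:string}(b), the terms in which a letter occurs more
than $N$ times vanish. It therefore suffices to prove
\begin{equation}\label{goal2}
\I(F\Psi_\nu^*)=\sum_{\bm k}R_{\bm k}\,\wh F(\bm p_{\bm k})\,
\Psi_\nu^*(\bm p_{\bm k}),
\end{equation}
where each letter occurs at most $N$ times in $\bm k$. (As before, the terms
with some $k_i<\lambda_i'$ are zero.)

The function $\Omega_0=\Omega\prod_{i<j}\frac{x_i-x_j}{x_i-qx_j}$ is
$\mathfrak S_n$-invariant. Delete its denominator factors $1-qx_i/x_j$ that
vanish identically at $\bm y\circ\bm r$, and evaluate it there. The products
telescope, and the result is $M_{\bm r}(\bm y)$. Moreover,
\[
\Sym(F\Psi_\nu^*)=\Sym(\wh F\Psi_\nu^*)\Big/\prod_iD(x_i),
\]
and $\Sym(\wh F\Psi_\nu^*)$ has no poles on the diagonals $x_i=x_j$. At
$\bm y\circ\bm r$, the sum defining $\Sym$ reduces to the rearrangements in
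which each progression $y_j,qy_j,\dots$ occupies increasing positions.

Integrate over $y_1,y_2,\dots$ in this order. Suppose that $y_i=v_{k_i}$ for
$i<j$, with distinct $k_i$. Since $r_j\le N$, condition \eqref{cond} holds and
$\delta$ is small, there are only two kinds of possible poles in $y_j$ inside
$\mathcal C_j$.
\begin{itemize}
\item There are simple poles at $y_j=v_k$. For $k=k_i$ with $i<j$, the pole is
canceled by the factor $y_i-y_j$ of $M_{\bm r}$.
\item If $r_i+r_j>N$, the factor $1-q^Ny_iy_j$ gives a simple pole at
$y_j=s^2/y_i$. It lies outside $\mathcal C_j$ if $i>j$. If $i<j$, it is at
$y_j=u_k$, where $k=k_i$.
\end{itemize}
The poles of the second kind are removable. Indeed, at $y_j=u_k$ each
contributing rearrangement has a string of length $r_i$ from $v_k$ and a string
$d_1<\dots<d_{r_j}$ from $u_k$, both with positive indices. We have
$x_{\ov{d_l}}=q^{N+1-l}v_k$. Appending $\ov{d_{N+1-r_i}}<\dots<\ov{d_1}$ to the
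first string gives a string of length $N+1$ from $v_k$. So $\wh F$ vanishes
there by Lemma \ref{L:string}(b).

Each integral is thus the sum of its residues at $y_j=v_{k_j}$, over distinct
$k_1,\dots,k_l$. By the description of $M_{\bm r}$ above, such a residue is the
sum of the terms of \eqref{goal2} in which the letter $k_j$ occurs $r_j$ times
for each $j$. A word with $l$ different letters arises $l!$ times. This proves
\eqref{goal2}.

For $N=1$, the same evaluation applies directly to $F\Psi_\nu^*\Omega$. The
zeros of $\Omega$ at $x_i=x_j$ exclude repeated letters, the poles at
$x_j=u_{k_i}$ are removable as above, and each word with distinct letters
arises once.

(b) By \eqref{rec}, a linear relation among the $F_\mu^\sigma$ for one $\sigma$
holds for every $\sigma$. So (a) shows that \eqref{cond} implies independence.

Conversely, suppose that $aq^{r-1}s=1$ with $1\le r\le\min(n,N)$; the case of
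$b$ is the same. First let $n=r$ and $L=1$. Take $q$ and $v_1=v$ generic, put
$a=q^{1-r}/v$, and let $\bm p=(v,qv,\dots,q^{r-1}v)$. By Lemma
\ref{L:string}(a), every $z$ contributing to $\wh F_\mu^{\mathrm{id}}(\bm p)$
has $\alpha_{r\ov r}\in\Inv(z)$. But $\cc_{\alpha_{r\ov r}}(\bm p)=0$, so
$\wh F_\mu^{\mathrm{id}}(\bm p)=0$ by Lemma \ref{L:A}. This identity of Laurent
polynomials persists at our parameters. The $2^r$ functions with
$\mu\in\{\pm1\}^r$ therefore lie in a hyperplane of the $2^r$-dimensional space
$\W^{\mathrm{id}}$, and they are dependent.

For $n>r$, take $\mu=(-n,\dots,-(r+1),\mu')$ with $\mu'\in\{\pm1\}^r$. These
$\mu$ are admissible. By \eqref{formula}, $F_\mu^{\mathrm{id}}$ is a nonzero
multiple of
$\prod_{i\le n-r}\psi_{\mu_i}(x_i)\,F_{\mu'}^{\mathrm{id}}(x_{n-r+1},\dots,x_n)$.
So these functions are dependent as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:skew}]
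The weights depend only on the signs and the relative order of the colors
present. By Theorem \ref{T:inv}(a), the bottom configuration is therefore the
vector
\[
\I_\nu\Big(C_{\ov{w_\nu}}\,
\frac{\U_{\sigma(n-m+1)0}(x_{n-m+1})\cdots\U_{\sigma(n)0}(x_n)}
{\prod_{i>n-m}P(x_i)\kappa(x_i)}\,|\emptyset\rangle\Big).
\]
Apply $\langle\mu|\U_{\sigma(1)0}(x_1)\cdots\U_{\sigma(n-m)0}(x_{n-m})$ to it.
\end{proof}

\section{The transfer matrix and the half-line ASEP}\label{S:asep}

In this section the model is homogeneous, with $s^2\ne1$, and $\mu,\nu$ range
over $(\mathbb Z\setminus\{0\})^n$. The transfer matrix
$Q_{\mu\nu}(y)=\langle\mu|\U_{00}(y)|\nu\rangle$ does not depend on $L$, as long
as the lattice contains both configurations.

\begin{theorem}\label{T:eig}
Fix $\sigma$, $\mu$ and a generic $\bm x$. For $y$ in a neighborhood of $s$,
\begin{equation}\label{eig}
\sum_\nu Q_{\mu\nu}(y)F_\nu^\sigma(\bm x)
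=\prod_{i=1}^n\frac{(x_i-qy)(1-qx_iy)}{q(x_i-y)(1-x_iy)}\;F_\mu^\sigma(\bm x),
\end{equation}
and the series converges uniformly.
\end{theorem}

We apply this to the following Markov process, which comes from the random walk
on the Hecke algebra of type $B$; see \cite{Buf}. Each site $k\ge1$ carries a
color $\eta_k$, and each label $1,\dots,n$ occurs once. The colors at $k$ and
$k+1$ are exchanged at rate $1$ if $\eta_k<\eta_{k+1}$, and at rate $q$ if
$\eta_k>\eta_{k+1}$. At site $1$, a positive color changes sign at rate
$\beta_+$, and a negative color changes sign at rate $\beta_-$. The states are
the $\mu$ for which the $|\mu_i|$ are distinct.

\begin{theorem}\label{T:asep}
Let $q,\beta_+,\beta_->0$ with $q\ne1$. Put $s=q^{-1/2}$, and choose $a,b$ with
\[
(1-as)(1-bs)=\frac{q-1}{\beta_+},\qquad ab=-\frac{q\beta_-}{\beta_+}.
\]
The probability of going from $\nu$ to $\mu$ in time $t$ is
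\[
\frac{\gamma_\nu}{h_\nu}\oint_{\mathcal C_1}\!\cdots\oint_{\mathcal C_n}
e^{tE(\bm x)}\,F_\mu^{\ov{w_\nu}}(\bm x)\,\Psi_\nu(\bm x)\,\Omega(\bm x)
\prod_{i=1}^n\frac{dx_i}{2\pi\ii x_i},\qquad
E(\bm x)=\sum_{i=1}^n\frac{(1-q)^2x_i}{q(1-sx_i)(s-x_i)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:eig}]
Take $L>\lambda_1$, and modify the last column by setting $v_L=y$. For $e\ne0$
we then have $\langle\mu|\U_{e0}(y)=0$. Indeed, the entering path must cross
the $\Gamma$ vertex of column $L$ while its vertical edges are empty, and this
weight has the factor $v_L-y$.

Let $\mathcal J$ be the right ideal generated by the $\U_{e0}(y)$ with $e\ne0$.
By Proposition \ref{P:ex}, $\U_{c0}(x)\mathcal J\subseteq\mathcal J$ for
$c\ne0$ and generic $x$. The same proposition gives, modulo $\mathcal J$,
\[
\U_{00}(y)\U_{c0}(x)\equiv\V_{0c}(y,x)
\equiv q^{\epsilon(c)-1}\frac{x-qy}{x-y}\,\V_{c0}(x,y)
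=\frac{(x-qy)(1-qxy)}{q(x-y)(1-xy)}\,\U_{c0}(x)\U_{00}(y).
\]
Since $\langle\mu|\mathcal J=0$ and
$\U_{00}(y)|\emptyset\rangle=|\emptyset\rangle$, this proves \eqref{eig} on the
modified finite lattice.

Group the terms according to $K=\max_i|\nu_i|$. Those with $K<L$ do not involve
the modified column. If $K>\lambda_1+n$, a path starting in column $K$ must
cross at least $K-\lambda_1-n$ vertices of the $\Gamma$ row whose bottom edge is
empty. Each of them has weight $O(y-s)$. All other vertex weights are bounded,
and the columns beyond $K$ are empty. The number of states grows at most
exponentially in $K$. So does $|F_\nu^\sigma(\bm x)|$, by its definition on a
lattice with $K$ columns. Hence the terms with a given $K$ contribute at most
$C^K|y-s|^{K-\lambda_1-n}$, where $C$ is independent of $K$, $L$ and $y$ near
$s$. This bound holds on both the modified and the homogeneous lattice. Letting
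$L\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:asep}]
Here $N=1$, so each vertical edge carries a single color. Put
$\varepsilon=s(s-y)/(1-sy)$. By \eqref{weights}, two different incoming colors
cross at a vertex with weight $q\varepsilon$ if the one further to the left is
smaller, and with weight $\varepsilon$ otherwise. They both turn with the
complementary weight. Also
$\kappa(y)=2\varepsilon\beta_++O(\varepsilon^2)$ and
$\tau\kappa(y)/q=2\varepsilon\beta_-+O(\varepsilon^2)$.

At $\varepsilon=0$, the $\Gamma$ row shifts all colors one step to the right,
and the $\Delta$ row shifts them back. Each pair of neighboring colors meets
once in each row, and the color at site $1$ passes the cap. Hence
$Q(y)=1+2\varepsilon\mathcal G+O(\varepsilon^2)$ entrywise, where $\mathcal G$
is the generator, written so that $\mathcal G_{\mu\nu}$ is the rate from $\nu$
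to $\mu$. The eigenvalue in \eqref{eig} is
$1+2\varepsilon E+O(\varepsilon^2)$. Differentiating \eqref{eig} at $y=s$ gives
\[
\sum_\nu\mathcal G_{\mu\nu}F_\nu^\sigma=E\,F_\mu^\sigma,
\]
where the sum is finite.

Condition \eqref{cond} holds because $q\ne1$. Theorem \ref{T:inv}(a), in its
form for $N=1$, now gives
$(\mathcal G^r)_{\mu\nu}=\I_\nu(E^rF_\mu^{\ov{w_\nu}})$ for all $r\ge0$. The
total jump rates are bounded, and $E$ is bounded on the contours. We may
therefore multiply by $t^r/r!$ and sum over $r$.
\end{proof}

\end{document}
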